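\documentclass{amsart}
\usepackage{amssymb}
\renewcommand{\theenumi}{\roman{enumi}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\dih}{\mathfrak{D}}
\newcommand{\cyc}{\mathfrak{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Hn}{\mathrm{H}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bO}{\mathsf{O}}
\newcommand{\bI}{\mathsf{I}}
\newcommand{\tr}{\operatorname{tr}}
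\newcommand{\av}{\operatorname{av}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Irreducible finite rotation groups]{An elementary classification of\\ irreducible finite rotation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the classification, due to Lange and Mikha\^ilova, of the irreducible finite groups generated by rotations. It does not use the work of Brauer, Huffman and Wales on complex linear groups. It also yields a group missing from the original list, a copy of $\sym_5$ in $\SO_5$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{rotation} is an orthogonal transformation of $\R^n$ whose fixed space has codimension two, and a \emph{rotation group} is a finite group generated by rotations. Such groups appear when one asks whether a quotient $\R^n/G$ is a manifold \cite{La}. Lange and Mikha\^ilova \cite{LM} completed their classification, building on earlier work of Mikha\^ilova. The main result is the list of the irreducible ones \cite[Thm.~1]{LM}.

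In dimension at least five, the primitive groups of that list are extracted, with the help of the Atlas, from classifications of complex linear groups by Brauer, Huffman and Wales \cite{Br,Hu1,HW1,HW2}. These are long and depend on further classification results. For unitary reflection groups, Lehrer and Taylor \cite{LT} replaced a similar appeal to known lists by a study of line systems, and Thiel \cite{Th} reports the same for quaternionic reflection groups. We know of no such proof for rotation groups, and we give one here.

It rests on two observations. First, the reflections in a coset of $G$ in $\Or_n$ are the reflections of a finite reflection group, so that $G$ partitions the lines of $\R^n$ into root systems. Second, angles between rotation planes give algebraic integers all of whose conjugates are again such angles, and this leaves few possibilities.

The statement in \cite{LM} needs a correction. The group $\sym_5$ has two irreducible representations of degree five, and only the one that reverses the orientation is considered there. In the other one the transpositions are rotations. This gives an irreducible rotation group $R_5(\sym_5)$ of order $120$ which is not on the list. We prove the theorem with this group added.

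We quote the finite subgroups of $\SO_3$, standard facts on root systems, and two short classical results of Jordan and McLaughlin (Theorems \ref{jordan} and \ref{mcl}). The last two are also used in \cite{LM}. Several ideas come from elsewhere. The examples other than $R_5(\sym_5)$ and the division into imprimitive and primitive groups are from \cite{LM}. Proposition \ref{blocks} follows the usual argument for imprimitive reflection groups (cf.\ \cite{Co}). Lemma \ref{pp} is in the spirit of Blichfeldt's theorems on eigenvalues \cite{Bl}, and averaging over Galois conjugates goes back to Burnside. The count in Proposition \ref{five} imitates the classical one for $\SO_3$.

\section{Notations}

We write $\cyc_m$, $\dih_m$, $\sym_m$, $\alt_m$ for the cyclic, dihedral, symmetric and alternating groups, and $\bT,\bO,\bI<\SO_3$ for the three polyhedral groups. For a subspace $X$ of $V=\R^n$ let $\pi_X$ be the orthogonal projection and $r_X=1-2\pi_X$. If $X$ is a plane, then $r_X$ is a \emph{half-turn}. Lines are represented by unit vectors $a$, and $s_a$ is the reflection along $a$.

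The \emph{plane} of a rotation is the orthogonal complement of its fixed space. The planes of $G$ are those of its rotations, and $G_U$ is the subgroup generated by the rotations with plane in $U$. A group fixing $U^\perp$ pointwise is regarded as a group on $U$. Two planes \emph{meet} if they intersect in a line. They are \emph{isoclinic} if the projection of one to the other is a similarity or zero.

For an algebraic number $\alpha$ let $\av(\alpha)$ be the mean of its conjugates. This is $\Q$-linear. By the inequality of the means, a totally positive algebraic integer $\alpha\neq1$ has $\av(\alpha)>1$.

\section{Strategy and Results}

The groups in the following statement are described in Section \ref{examples}.

\begin{theorem}\label{main}
Up to conjugation in $\Or_n$, an irreducible rotation group $G<\SO_n$ belongs to exactly one of the following classes.
\begin{enumerate}
\item The orientation preserving subgroups $W^+$ of irreducible real reflection groups $W$.
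\item The irreducible unitary reflection groups of complex dimension at least two that are not complexified real groups.
\item The imprimitive groups $G^*(km,k,l)$, where $n=2l>4$, $k\in\{1,2\}$ and $km\geq3$.
\item The primitive groups $W^*$ for $W$ of type $\A_4$, $\D_4$, $\F_4$, $\A_5$, $\E_6$.
\item The following groups, all of whose rotations are half-turns:
\begin{enumerate}
\item the monomial groups $M_5$, $M_6$, $M_7$, $M_8$, $M_7^p$, $M_8^p$;
\item the primitive groups $R_5(\alt_5)$, $R_5(\sym_5)$, $R_6(\PSL_2(7))$;
\item a primitive group $L<\SO_8$, an extension of $\alt_8$ by a nonabelian group of order $2^7$.
\end{enumerate}
\item The groups $G^*(km,k,2)_\varphi$ and the groups \eqref{table} in $\SO_4$, as far as they are not listed above.
\end{enumerate}
\end{theorem}

Dimensions up to four and systems of imprimitivity consisting of planes are treated directly. In the other cases, a rotation of order at least three leads to an invariant complex structure or an invariant root system (Section \ref{higher}). If all rotations are half-turns, we first settle the monomial groups and dimension five (Section \ref{half}). This controls the subgroups generated by three half-turns, two of whose planes meet. If no two planes meet, then $G$ preserves a complex structure (Section \ref{noframes}). Otherwise it preserves a root lattice, and reduction modulo two finishes the proof (Section \ref{frames}).

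\section{Examples and properties}\label{examples}

\subsection{Reflection groups}
For $W$ of type $\A_4$, $\D_4$, $\F_4$, $\A_5$ or $\E_6$ the Coxeter diagram has an automorphism that induces a rotation, and $W^*$ is generated by this rotation and $W^+$.

\begin{lemma}\label{normalizer}
Let $W$ be of type $\A_n$, $\D_n$ or $\E_n$ with $n\geq5$. Then $W^+$ has index at most two in the normalizer of $W$ in $\SO_n$. A rotation group between these two groups is listed in (i) or (iv).
\end{lemma}
\begin{proof}
The normalizer in $\Or_n$ is $W$ for $\E_7$ and $\E_8$, it is $W(\BC_n)$ for $\D_n$, and it is $\pm W$ for $\A_n$ and $\E_6$. If $\sigma\in\sym_{n+1}=W(\A_n)$ and $-\sigma$ is a rotation, then $\sigma$ has $n-2$ cycles of even length, so $n\leq5$.
\end{proof}

We call an irreducible rotation group \emph{unitary} if it commutes with an orthogonal complex structure. Its rotations are then unitary reflections, so for $n\geq4$ this is case (ii). No two planes of a unitary group meet.

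\subsection{Imprimitive groups}
For $k\in\{1,2\}$ and $km\geq3$ put
\[
G^*(km,k,l)=\{(x_1,\dots,x_l)\in W(\I_2(km))^l\mid x_1\cdots x_l\in W^+(\I_2(m))\}\rtimes\sym_l .
\]
Next let $k$ be arbitrary and $km\geq 3$. Let $\varphi$ be an automorphism of $W(\I_2(km))/W^+(\I_2(m))$ with $\varphi^2=1$ that preserves the cosets of reflections. The pairs $(x,y)\in W(\I_2(km))^2$ with $\varphi(\bar x)=\bar y$, together with the exchange of the two planes, generate $G^*(km,k,2)_\varphi<\SO_4$.

Define permutation groups $H_n<\sym_n$ by
\begin{gather*}
H_5=\langle(12)(34),(23)(45)\rangle\cong\dih_5,\qquad
H_7=\langle(12)(34),(15)(26),(13)(57)\rangle\cong\PSL_2(7),\\
H_8=\langle H_7,(12)(78)\rangle\cong\mathrm{AGL}_3(2),
\end{gather*}
and let $H_6\cong\alt_5$ be $\PSL_2(5)$ acting on the projective line, with point stabilizer $H_5$. In each $H_n$ all double transpositions are conjugate.

\begin{theorem}[Jordan; see {\cite[\S3.3]{DM}, \cite[Thm.~2.1]{Hu2}}]\label{jordan}
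A primitive subgroup of $\sym_n$, $n\geq5$, that is generated by double transpositions and contains no $3$-cycle is conjugate to $H_5$, $H_6$, $H_7$ or $H_8$.
\end{theorem}

Let $\Delta_n$ be the group of even sign changes. Let $\Delta_n^p$ be generated by the sign changes on the supports of the double transpositions in $H_n$. For $n=5,6$ these groups are equal. For $n=7,8$ the group $\Delta_n^p$ is the simplex code or the extended Hamming code. It has index eight in $\Delta_n$, and each nontrivial coset contains a change of two signs. Put $M_n=\Delta_n\rtimes H_n$ and $M_n^p=\Delta_n^p\rtimes H_n$. These groups are irreducible and generated by half-turns. They contain no other rotations, as the other rotations in $W(\D_n)$ are signed $3$-cycles.

\subsection{Exceptional primitive groups}\label{exceptional}
The groups $R_5(\alt_5)$ and $R_6(\PSL_2(7))$ are $H_6$ and $H_7$ acting on the vectors with coordinate sum zero. To obtain $R_5(\sym_5)$, let $\sym_5\cong\mathrm{PGL}_2(5)<\sym_6$ act in the same way and multiply by the sign character. Its character is
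\[
\begin{array}{ccccccc}
1&(12)&(12)(34)&(123)&(1234)&(12345)&(123)(45)\\\hline
5&1&1&-1&-1&0&1
\end{array}
\]
All its involutions are half-turns, and it has no other rotations.

Let $\Lambda$ be the $\E_8$ lattice and $q(x)=(x,x)/2$ the quadratic form on $\Lambda/2\Lambda$. The vectors with $q=1$ correspond to the $120$ root lines, and $W(\E_8)/{\pm1}=\Or(q)$. Let $L<W(\E_8)$ be the stabilizer of a totally singular subspace $S=S^\perp$. It maps onto $\SL(S)\cong\alt_8$ with a kernel $L_0$ of order $2^7$. The quotient $L_0/{\pm1}$ is the irreducible module of alternating maps $f\colon S^*\to S$.

The roots inducing a given form $\lambda\in S^*\setminus0$ make up a set $\Phi_\lambda$ of eight orthogonal lines. It is a coset of $\ker\lambda$, on which $f$ acts as the translation by $f(\lambda)$. So $L_0$ is transitive on $\Phi_\lambda$.

A rotation $s_\alpha s_\beta\in L$ moves some vector of $S$. Hence $S$ contains a nonzero vector of $\langle\alpha,\beta\rangle$, which must be $\alpha+\beta$. The rotations of $L$ are therefore the half-turns $s_\alpha s_\beta$ with $\alpha,\beta$ in one $\Phi_\lambda$. They induce the transvections $x\mapsto x+\lambda(x)(\alpha+\beta)$ of $S$.

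\begin{theorem}[McLaughlin \cite{Mc}]\label{mcl}
An irreducible proper subgroup of $\SL_4(2)$ generated by transvections preserves a symplectic form.
\end{theorem}

\begin{lemma}\label{L}
Let $G<L$ be generated by half-turns and irreducible on $S$. If $G$ contains $s_\alpha s_\beta$ and $s_\alpha s_\gamma$ for three distinct lines $\alpha,\beta,\gamma\in\Phi_\lambda$, then $G=L$.
\end{lemma}
\begin{proof}
A symplectic transvection over $\mathbb F_2$ is determined by its axis, so $G$ maps onto $\SL(S)$. Hence some element of $G$ induces a $7$-cycle on $\Phi_\lambda$. Two of $\alpha,\beta,\gamma$ lie in this cycle, so $G$ contains all $21$ half-turns formed from its lines. Two of these induce the same transvection, and their product lies in $L_0\setminus\{\pm1\}$. Thus $G\cap L_0$ maps onto $L_0/{\pm1}$ and is transitive on $\Phi_\lambda$. So $G$ contains all even sign changes of $\Phi_\lambda$, among them $-1$.
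\end{proof}

In particular $L$ is an irreducible rotation group. The group $L_0$ is nonabelian, since a change of four signs does not commute with all translations.

\subsection{Rotation groups in low dimensions}
For $n\leq3$ the irreducible finite subgroups of $\SO_n$ are those in (i). For $n=4$ we use the double covering $\SO_4\to\SO_3\times\SO_3$ (cf.\ \cite{DV}). An oriented plane corresponds to a pair $(u,u')$ of unit vectors. The rotation by $\theta$ in this plane maps to the pair of rotations by $\theta$ about $u$ and $u'$. If $c,c'$ are the inner products of the vectors of two planes $P,Q$, then
\begin{equation}\label{cc}
\tr(\pi_P\pi_Q)=1+cc',\qquad |\det(\pi_P|_Q)|=|c+c'|/2 .
\end{equation}
The planes meet if and only if $c=c'\neq\pm1$. They are isoclinic if and only if $c$ or $c'$ is $\pm1$.

By Goursat's lemma a subgroup of $\SO_3\times\SO_3$ with projections $X,Y$ is given by an isomorphism $X/X_0\cong Y/Y_0$. We denote it by $(X/X_0;Y/Y_0)$. Table 1 of \cite{LM} consists of the full preimages of
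\begin{equation}\label{table}
\begin{gathered}
\dih_{3m}\times\bT,\quad \dih_m\times\bO,\quad \dih_m\times\bI,\quad \bT\times\bO,\quad \bT\times\bI,\quad \bO\times\bI,\\
(\dih_m/\cyc_m;\bO/\bT),\quad(\dih_{2m}/\dih_m;\bO/\bT),\quad(\dih_{3m}/\cyc_m;\bO/\dih_2).
\end{gathered}
\end{equation}

\begin{proposition}\label{four}
Every irreducible rotation group $G<\SO_4$ occurs in Theorem \ref{main}.
\end{proposition}
\begin{proof}
If $X$ or $Y$ is cyclic, then $G$ is unitary. If both are dihedral, then $G$ permutes two orthogonal planes. Identify these by means of a rotation in $G$ that exchanges them. If the stabilizer of the planes lies in $\SO_2\times\SO_2$, then $G$ is unitary. Otherwise Goursat's lemma for this stabilizer gives $G=G^*(km,k,2)_\varphi$.

So let $Y$ be polyhedral and $X$ noncyclic. If $Y_0=1$, then the image of $G$ is the graph of an isomorphism $X\cong Y$. As $G$ is irreducible, this is not a conjugation in $\SO_3$. Hence $Y=\bI$, and $G$ is $W^+(\A_4)$ or $W^*(\A_4)$.

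Otherwise $Y_0\supset\dih_2$, so $-1\in G$, and $Y/Y_0$ is $1$, $\cyc_2$, $\cyc_3$ or $\sym_3$. Besides \eqref{table} this leaves $\dih_m\times\bT$ with $3\nmid m$, which is not generated by rotations, and
\[
(\bT/\dih_2;\bT/\dih_2),\quad \bT\times\bT,\quad(\bO/\dih_2;\bO/\dih_2),\quad(\bO/\bT;\bO/\bT),\quad\bO\times\bO,\quad\bI\times\bI .
\]
These are $W^+(\D_4)$, $W^*(\D_4)$, $W^+(\BC_4)$, $W^+(\F_4)$, $W^*(\F_4)$ and $W^+(\Hn_4)$.
\end{proof}

A group with a polyhedral projection permutes no pair of planes. So it is primitive unless it is conjugate into $W^+(\BC_4)$. Hence the groups $W^*<\SO_4$ and the groups \eqref{table} are primitive, except for $(\dih_3/\cyc_1;\bO/\dih_2)$, which is monomial.

\section{Irreducible rotation groups}

Let $G<\SO_n$ be an irreducible rotation group with $n\geq5$. The blocks of a system of imprimitivity are orthogonal, since the invariant inner product is unique up to a factor. They have dimension at most two, since some rotation moves a block.

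\subsection{Blocks of dimension two}
\begin{proposition}\label{blocks}
If $G$ has $l\geq3$ blocks of dimension two, then $G$ is unitary or $G=G^*(km,k,l)$.
\end{proposition}
\begin{proof}
A rotation fixes all blocks or transposes two of them. Use a spanning tree of such transpositions to identify the blocks with $\R^2$. Then $G=\Delta\rtimes\sym_l$, where $\Delta<\Or_2^l$ is generated by elements with at most two nontrivial entries. Let $X$ be the projection of $\Delta$ to $\Or_2$.

If $(x,y,1,\dots)\in\Delta$, then a commutator with $(13)$ gives $(x,1,x^{-1},\dots)\in\Delta$. The elements $x$ with this property form a group, because
\[
(x,x^{-1},1)(y,1,y^{-1})(1,x,x^{-1})=(xy,1,(xy)^{-1}).
\]
So all $x\in X$ have it. Then $Z=\{x\mid(x,1,\dots,1)\in\Delta\}<\SO_2$ contains $[X,X]$, and $\Delta$ is defined by $x_1\cdots x_l\in Z$. If $X<\SO_2$, then $G$ is unitary. Otherwise $X=W(\I_2(km))$ and $Z=W^+(\I_2(m))$ with $k\leq2$. Irreducibility gives $km\geq3$.
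\end{proof}

\emph{From now on $G$ has no blocks of dimension two.} Consequently:
\begin{itemize}
\item[(B)] A subspace of dimension at least two whose translates under $G$ are pairwise equal or orthogonal is all of $V$.
\end{itemize}

\subsection{Three general lemmas}
Call two lines \emph{equivalent} if $s_as_b\in G$, that is, if $s_aG=s_bG$.

\begin{lemma}\label{classes}
Each equivalence class $\Phi$ is the set of root lines of a finite reflection group $W$ with $W^+<G$. An element of $G$ that maps one line of $\Phi$ into $\Phi$ preserves $\Phi$.
\end{lemma}
\begin{proof}
The group $W$ generated by the reflections in $s_aG$ has $W^+<G$, and all its reflections lie in $s_aW^+$. The group $G$ permutes the classes.
\end{proof}

The eigenvalues of elements of $\Z G$ on $V$ are algebraic integers. For $\sigma\in\operatorname{Aut}(\C)$ the finite group $G^\sigma<\Or_n(\C)$ is conjugate to a real rotation group, and its elements satisfy the same rational relations. So the inequalities that we derive from such relations, for eigenvalues and traces of elements of $\Q G$, also hold for all Galois conjugates.

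\begin{lemma}\label{pp}
An element $x\neq1$ of $G$ with a nonzero fixed vector has an eigenvalue $\neq1$ of prime power order.
\end{lemma}
\begin{proof}
Suppose not. Let $f$ be the product of the cyclotomic polynomials of the eigenvalues $\neq1$. Then $f(1)=1$, so $\pi=f(x)\in\Z G$ is the projection to the fixed space of $x$. For a $G$-conjugate $\pi'$, the eigenvalues of $\pi\pi'\pi$ are algebraic integers with all conjugates in $[0,1]$. They are thus $0$ or $1$, so $\pi$ and $\pi'$ commute.

The common eigenspaces of all these projections form a system of imprimitivity, so $x$ is a signed permutation matrix. But a nontrivial signed cycle has an eigenvalue $\neq1$ of prime power order.
\end{proof}

\begin{lemma}\label{iso}
If some nonempty $G$-invariant set $\mathfrak P$ of planes of $G$ is pairwise isoclinic, then $G$ is unitary.
\end{lemma}
\begin{proof}
Join two planes of $\mathfrak P$ if they are not orthogonal. By (B) this graph is connected and its planes span $V$. Projecting along a closed walk $P_1,\dots,P_l$ gives a similarity of $P_1$. Suppose that this reverses the orientation, with $l$ minimal. Then $l\geq3$ and the walk has no chords.

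Let $b\in G$ be a rotation with plane $P_2$. On $P_2$ the map $b-1$ is a direct similarity, and on $P_1$ we have
\[
\pi_{P_3}b=\pi_{P_3}+\pi_{P_3}(b-1)\pi_{P_2}.
\]
The left side is a similarity or zero, since $bP_1\in\mathfrak P$. If $l=3$, then the right side is the sum of a direct and an opposite similarity, which is impossible. If $l\geq4$, then $P_1\perp P_3$ and $P_l\perp P_2$. So the shorter walk $bP_1,P_3,\dots,P_l$ reverses the orientation as well.

Hence the planes can be oriented so that their quarter-turns $J_P$ commute with all projections between them. Then $(J_Px,y)=-(x,J_Qy)$ for $x\in P$ and $y\in Q$. So the $J_P$ extend to a complex structure $J$ on $V$, which is unique up to sign. A rotation anticommuting with $J$ would have a $(-1)$-eigenspace of dimension $n-2>2$. So $G$ commutes with $J$.
\end{proof}

\subsection{Rotations of order at least three}\label{higher}
\begin{proposition}\label{order3}
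If $G$ contains a rotation of order $m\geq3$, then it is listed in (i), (ii) or (iv).
\end{proposition}
\begin{proof}
Consider two rotations by $2\pi/m$ whose planes $P,Q$ are neither equal nor orthogonal. Such pairs exist by (B). They generate a group on a four-dimensional space, with image $(X/X_0;Y/Y_0)$. Each of $X,Y$ is $\cyc_m$ or polyhedral, and not both are cyclic. Hence $m\leq5$. Neither $X_0$ nor $Y_0$ contains $\bT$. Otherwise $G$ would contain an element whose eigenvalues $\neq1$ all have order six, against Lemma \ref{pp}.

\step{The case $m=5$.}
The image is the graph of an automorphism of $\bI$ that preserves the angle of an element of order five. So $c=c'$. Thus $P$ and $Q$ meet, and the pair generates $W^+(\Hn_3)$ on $E=P+Q$. Let $R\not\subset E$ be the plane of another rotation of order five. It meets at most two of the six such planes in $E$. So it is orthogonal to the other four, and hence to $E$. This contradicts (B).

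\step{The case $m=4$.}
Here $X=Y=\bO$ and $c=c'=0$. So $P$ and $Q$ meet at a right angle, and the pair generates $W^+(\BC_3)$. Choose a maximal orthonormal system $e_1,\dots,e_k$, $k\geq3$, all of whose coordinate planes belong to rotations of order four.

Let $R$ be another such plane, not orthogonal to $e_1$. It meets all $\langle e_1,e_j\rangle$ at a right angle. If $e_1\in R$, then the system can be extended. Otherwise $R\subset\langle e_1,e_2,e_3\rangle$ meets all three coordinate planes there at a right angle, which is absurd. So $k=n$ by (B), the group $G$ permutes the axes, and $G=W^+(\BC_n)$.

\step{The case $m=3$.}
We may now assume that all rotations have order two or three. Suppose that $X$ or $Y$ is $\bT$. Then both map onto the same quotient $\cyc_3$. So $c,c'\in\{1,-\frac13\}$, after inverting one generator if necessary. If $X$ or $Y$ is $\bI$, then the image is the graph of an automorphism of $\bI$. As there is no rotation of order five, we get $c=-c'=\pm\sqrt5/3$.

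By \eqref{cc}, for any two distinct planes of rotations of order three,
\begin{equation}\label{values}
\bigl(\tr(\pi_P\pi_Q),\,|\det(\pi_P|_Q)|\bigr)\in\{(0,0),\ (\tfrac23,\tfrac13),\ (\tfrac{10}9,\tfrac13),\ (\tfrac49,0)\}.
\end{equation}
In the first two cases the planes are isoclinic. By Lemma \ref{iso} we may assume that one of the last two cases occurs. In both, $G$ contains a group $W^+(\A_3)$ on a three-dimensional space $E$. Let $\Phi$ be the class containing its roots $e_i\pm e_j$.

We claim that every rotation $b$ of order three preserves $\Phi$. The four planes $Q_i$ of order three in $E$ have unit normals $n_i=(\pm1,\pm1,\pm1)/\sqrt3$ with $\sum n_i=0$. We may assume that the plane $R$ of $b$ is none of them. Let $M=\pi_E\pi_R|_E$. Let $\xi$ be the cross product of the projections to $E$ of an orthonormal basis of $R$. Then $\xi\perp R$ and
\[
\tr(\pi_R\pi_{Q_i})=\tr M-(Mn_i,n_i),\qquad|\det(\pi_R|_{Q_i})|=|(\xi,n_i)| .
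\]
The four numbers $3(\xi,n_i)\in\{0,\pm1\}$ have sum zero, which leaves three cases.
\begin{itemize}
\item They are $1,-1,0,0$. Then $\xi$ is a multiple of a root, and $b$ fixes it.
\item They all vanish. Then $M=uu^T$ with $|u|^2-(u,n_i)^2\in\{0,\frac49\}$. So $u$ is a multiple of some $n_i$ or $e_j$, and $b$ fixes a root orthogonal to $u$.
\item They are $1,1,-1,-1$. Then we may assume $\xi=e_3/\sqrt3$. So $M$ has determinant $\frac13$ on $e_3^\perp$, and \eqref{values} gives $\tr M\pm M_{12}\in\{1,\frac53\}$ for both signs. As the eigenvalues of $M$ lie in $[0,1]$, they are $1$ and $\frac13$, and $|M_{12}|=\frac13$. So $R$ contains one of the roots $e_1\pm e_2$, and $b$ maps it to an equivalent line.
\end{itemize}
The claim follows from Lemma \ref{classes}.

The subgroup $N$ generated by the rotations of order three is irreducible. Indeed, each of their planes lies in an irreducible component, and by (B) they form a connected graph and span $V$. No rotation moves the component of $\Phi$ that contains $\A_3$, since its rank is at least three. So $\Phi$ is irreducible of rank $n$. It is of type $\A$, $\D$ or $\E$, and $N=W^+$ by Lemma \ref{normalizer}. The roots are the lines in which two planes of order three meet. So $G$ preserves $\Phi$, and Lemma \ref{normalizer} applies to $G$.
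\end{proof}

\subsection{Groups whose rotations are half-turns}\label{half}
\emph{From now on all rotations in $G$ are half-turns.} The lines of a class are then mutually orthogonal. A class with at least three lines is called a \emph{frame}. If two planes meet, then $G$ contains $s_as_b$ and $s_as_c$, so both planes lie in a frame.

For a subspace $X$ and a plane $R$ of $G$ put
\[
F(X,R)=4\pi_R\pi_X|_R .
\]
If $2\pi_X\in\Z G$, then the nonzero eigenvalues of $F(X,R)$ are eigenvalues of $(1-r_R)2\pi_X$, and hence algebraic integers.

For two planes $Q,R$ of $G$ the product $g=r_Qr_R$ turns two orthogonal planes $A,B$ through angles $\theta_1,\theta_2$, and $F(Q,R)$ has the eigenvalues $2+2\cos\theta_i$. The orders $(m_1,m_2)$ of the angles are the \emph{type} of the pair. Since $g^{m_1}$ and $g^{m_2}$ are trivial or half-turns, the type is $(m,m)$ or $(m,2m)$. By Lemma \ref{pp}, $m$ is $1$ or a prime power. The types with a rational eigenvalue, apart from $(4,8)$, are
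\begin{equation}\label{types}
\begin{array}{c|ccccccc}
\text{type}&(1,1)&(1,2)&(2,2)&(2,4)&(3,3)&(3,6)&(4,4)\\\hline
\text{eigenvalues}&4,4&4,0&0,0&0,2&1,1&1,3&2,2
\end{array}
\end{equation}
For an angle of order $m$ we have $\av(2+2\cos\theta)=2+2\mu(m)/\varphi(m)$, with the M\"obius and Euler functions. This is at least $\frac32$ unless $m\in\{2,3\}$.

For type $(m,2m)$ we have $g^m=r_B$, and $B$ meets both $Q$ and $R$. If $m\geq3$, we call the dihedral group $D=\langle r_Q,r_R\rangle$ a \emph{pencil} on $U=A\oplus B$. Its half-turns $r_k=r_Qg^k$ have planes $Q_k=\langle a_k,b_k\rangle$ with \emph{axes} $a_k\in A$ and $b_k\in B$.

\begin{lemma}\label{dihedral}
Let $\Gamma<G$ be a group on a four-dimensional space $U$ with $r_U\notin\Gamma$. Then $\Gamma$ is cyclic or dihedral.
\end{lemma}
\begin{proof}
The group $\Gamma$ is isomorphic to its image $(X/X_0;Y/Y_0)$. The groups $X_0,Y_0$ have odd order, since a lift of an involution in them has square $r_U$. Suppose that they contain elements of prime orders $p$ and $p'$. If $p=p'$, then a suitable product is a rotation of order $p$. If $p\neq p'$, then their product violates Lemma \ref{pp}. So $\Gamma$ embeds in $\SO_3$. It does not contain $\alt_4$, since in $\SO_4$ the elements of order three of that group are rotations.
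\end{proof}

\begin{proposition}\label{monomial}
If $G$ is monomial, then it is $M_5$, $M_6$, $M_7$, $M_8$, $M_7^p$ or $M_8^p$.
\end{proposition}
\begin{proof}
The image of $G$ in $\sym_n$ is primitive by (B). It contains no $3$-cycle, since the square of a preimage would be a rotation of order three. Hence it contains no transposition either. So $G<W(\D_n)$, the image is $H_n$ by Theorem \ref{jordan}, and each double transposition in $H_n$ lifts to a half-turn. Let $\Delta$ be the diagonal subgroup.

The transpositions in the given generators of $H_5$ and $H_7$ form trees. After changing signs of basis vectors, we may thus assume that $G$ contains $H_5$ for $n=5,6$ and $H_7$ for $n=7,8$. For $n=6,8$ take a double transposition $\tau$ that moves $n$. By the choice of the sign of $e_n$, its lift is $\tau$ or $\tau d$, where $d$ is the sign change on the support of $\tau$.

Suppose that $\Delta\subset\{\pm1\}$. Then $H_n\not<G$, since $G$ is irreducible, so $n=6$ or $8$. For $n=6$ the group $G$ has a noncentral involution, so it is $\alt_5$ or $\alt_5\times\cyc_2$. These have no irreducible representation of degree six. For $n=8$ take $\tau=(12)(78)$. Then $\tau d\cdot(12)(34)$ lies over $(34)(78)$, and is $-1$ on $e_1$ and $+1$ on $e_5$. So it differs from a half-turn by a nonscalar element of $\Delta$, a contradiction.

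Hence some element of $\Delta$ does not commute with some double transposition. The commutator changes two signs or the four signs of the support. In the first case $\Delta=\Delta_n$ by primitivity. In both cases $\Delta\supset\Delta_n^p$, so $H_n<G$, and $\Delta$ is $\Delta_n^p$ or $\Delta_n$.
\end{proof}

\begin{proposition}\label{five}
If $n=5$, then $G$ is $M_5$, $R_5(\alt_5)$ or $R_5(\sym_5)$.
\end{proposition}
\begin{proof}
If $-s_a\in G$ for a line $a$, then all translates of $a$ are equivalent. They are thus orthogonal, and $G$ is monomial. So assume that all involutions are half-turns.

An element $x$ of order at least three fixes a unique line $c$. Its angles have orders $(m,m)$ with $m$ odd, or $(m,2m)$. An element $y$ that commutes with $x$ and reverses $c$ can only exist for orders $(2,4)$. In that case $y^2$ is trivial or a half-turn, and some $yx^i$ has four eigenvalues $-1$, which we have excluded. So by Lemma \ref{dihedral}, applied to the stabilizer of the vector $c$, the centralizer $T$ of $x$ is cyclic. It contains all elements of order at least three that fix $c$.

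Let $t=|T|$ and $e=|N_G(T):T|$. Conjugate generators of $T$ have the same eigenvalues. So $e\leq2$, unless $t$ is odd, the two angles are in a ratio $j$ with $j^2\equiv-1\bmod t$, and $e=4$. This requires $t=5$ or $t\geq13$.

Let $\chi$ be the character of $V$. We sum over the elements of order at least three in $T$, using the orthogonality relations.
\[
\begin{array}{l|cc}
&\sum\chi&\sum(\chi^2-\chi)\\\hline
t=3\text{ or }4&-2&4\\
t\geq5\text{ odd, equal angles}&t-5&8t-20\\
t\geq5\text{ odd, distinct angles}&t-5&4t-20\\
t\geq6\text{ even}&t-6&4t-20
\end{array}
\]
Half-turns have $\chi=1$, and $\sum_G\chi=0$. So $t=3$ or $t=4$ occurs. The relation $\sum_G(\chi^2-\chi)=|G|$ reads
\[
1=\frac{20}{|G|}+\sum_T\frac1{et}\sum(\chi^2-\chi),
\]
where $T$ runs over conjugacy classes. The terms are $\frac4{3e}$, $\frac1e$, $\frac2{3e}$ for $t=3,4,6$. They vanish for $t=5$ with distinct angles, and all others are at least $\frac47$. So the nonzero terms are $\frac23$ alone, $\frac12$ alone, or $\frac12$ and $\frac13$. Thus $|G|$ is $60$, $40$ or $120$.

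A Sylow $5$-subgroup is self-centralizing. It is not normal, since it fixes a single line. So there are six of them, $G$ permutes them faithfully, and $|G|\neq40$. Hence $G\cong\alt_5$ or $G\cong\sym_5$. Each of these has exactly one irreducible representation in $\SO_5$.
\end{proof}

\subsection{Groups without frames}\label{noframes}
\begin{proposition}\label{unitary}
If no two planes of $G$ meet, then $G$ is unitary.
\end{proposition}
\begin{proof}
All types are of the form $(m,m)$. By Lemma \ref{iso} it suffices to exclude a pair that is not isoclinic. Such a pair generates a pencil $D$ with $m\geq5$ and with $A\not\cong B$ as $D$-modules. Call such a pencil \emph{skew}, and call a plane \emph{oblique} if it lies neither in $U$ nor in $U^\perp$.

\step{Step 1. Let $R$ be oblique and let $H\supset\langle D,r_R\rangle$ be a reducible rotation subgroup on $U+R$. Then $m=5$ and $U+R=V_1\oplus V_2$, where $H$ acts on each $V_i$ as $W(\Hn_3)$. It has $15$ planes, each spanned by a root in $V_1$ and a root in $V_2$.}

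If $R\perp B$, then $r_R$ fixes all $b_k$. It then preserves all $Q_k$, so it is $\pm1$ on $A$. Hence $R\perp U$, or $R=A$ meets $Q_0$. Thus $R\not\perp B$, and likewise $R\not\perp A$.

Let $V_1$ be the irreducible component containing $A$, and $V_2$ its complement. If $B\subset V_1$, then $R$ contains a vector of $V_2$ fixed by $g$. Then $gR=R$, and $R\perp U$. So $B\subset V_2$. It follows that $R=\langle c,d\rangle$ with $V_1=A+\R c$ and $V_2=B+\R d$.

One of these spaces has dimension three. On it $H$ is irreducible and contains reflections and a rotation of order $m\geq5$. So it acts as $W(\Hn_3)$, and $m=5$. Each root lies in exactly one plane of $H$, which is conjugate to $Q_0$. Three orthogonal roots give three planes of pairwise type $(2,2)$, so the other space has dimension three as well. Every plane of $H$ contains a root, so there are no further planes.

We call such a group $H$ \emph{icosahedral}. All its planes lie in skew pencils, and the axes of these are its roots.

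\step{Step 2. If $R\perp Q_0$ is oblique, then $\langle D,r_R\rangle$ is icosahedral.}

On $Q_1$ we have
\[
F(Q_0,Q_1)+F(R,Q_1)+Z=4,\qquad Z=F((Q_0+R)^\perp,Q_1).
\]
If $Z$ were singular, then $r_0r_R$ would preserve $Q_1$. As no line of $Q_1$ is orthogonal to $Q_0$, this would give $Q_1\subset Q_0+R$ and $R\subset U$. So the eigenvalues of $Z$ are totally positive algebraic integers.

Apply $\av\circ\tr$. The first term gives at least $3$. So does the second, unless it is the identity. The third gives more than $2$, unless it is the identity. Hence $F(R,Q_1)=1$ or $Z=1$.

In both cases $F(R,Q_1)$ is diagonal in the basis $a_1,b_1$. Since $R\perp a_0,b_0$, we get $\pi_RA\perp\pi_RB$. So $A+\pi_RA$ is invariant and orthogonal to $B$, and Step 1 applies.

\step{Step 3. If an icosahedral group on $V_1\oplus V_2$ contains $D$, then $G$ has only two planes in $V_1\oplus V_2$ that are orthogonal to $Q_0$.}

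The icosahedral group provides two orthogonal ones, $R_i=\langle c_i,d_i\rangle$ with $c_i\in V_1$ and $d_i\in V_2$. By Step 2 we may assume $F(R_1,Q_1)=1$. Let $R$ be a third one. Then $F(R_1,R)+F(R_2,R)=4$. So the order of $r_{R_1}r_R$ is a power of two by Lemma \ref{pp}, and it is at least four. Changing $R$ within their dihedral group, we may assume that $r=r_R$ exchanges $R_1$ and $R_2$.

We have $(ra_1,b_1)=0$. This holds by Step 2 if $R$ is oblique, and it is clear if $R\perp U$ or $R=U\cap Q_0^\perp$. With $\alpha_i=(a_1,c_i)$ and $\beta_i=(b_1,d_i)$ it says
\[
\alpha_1\beta_2\,(rc_1,d_2)+\alpha_2\beta_1\,(rd_1,c_2)=0 .
\]
The two inner products have the same absolute value. Moreover $|\alpha_1|=|\beta_1|=\frac12$, while $|\alpha_2|\neq|\beta_2|$ because $D$ is skew. So both inner products vanish, and $r$ preserves $V_1$ and $V_2$. This contradicts Step 1.

\step{Step 4. For every oblique $R_0$ the group $H=G_{U+R_0}$ is icosahedral.}

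Otherwise $H$ is irreducible. The groups of Proposition \ref{five} contain planes that meet, so $U+R_0=U\oplus C$ with a plane $C\perp U$. For a plane $R$ of $H$ put
\[
x=\tr(\pi_R\pi_C),\qquad x_A=\tr(\pi_R\pi_A),\qquad x_B=\tr(\pi_R\pi_B),\qquad y=\av(x).
\]
The sum of all $\pi_R$ is a scalar, so the mean of $y$ over the planes of $H$ is $\frac23$.

Let $X_k=2\pi_Rr_k|_R$. On $A$ and on $B$ the map $r_k$ has the form $\left(\begin{smallmatrix}\cos k\theta_i&\sin k\theta_i\\ \sin k\theta_i&-\cos k\theta_i\end{smallmatrix}\right)$, where $\theta_1\not\equiv\pm\theta_2$. Hence mixed terms cancel in the mean over $k$, and
\begin{align*}
\frac1m\sum_k\tr(X_k^2+X_k-2)&=4\tr\bigl((\pi_R\pi_C)^2\bigr)+2x_A^2+2x_B^2+2x-4\\
&\geq2x^2+(2-x)^2+2x-4=3x^2-2x .
\end{align*}
An eigenvalue $-2\cos\theta$ of $X_k$ contributes $2\cos2\theta-2\cos\theta$ to the left side. The order of $\theta$ is $1$ or a prime power. So this contribution has $\av\leq0$ unless the order is two. If $R$ is orthogonal to no $Q_k$, we conclude that $\av(3x^2-2x)\leq0$. Thus $y\leq\frac23$, with equality only if $x=\frac23$.

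The $m\geq5$ planes $Q_k$ have $y=0$, and $C$ has $y=2$. For the mean to be $\frac23$, some oblique plane must therefore be orthogonal to some $Q_k$. By Step 2, $H$ contains an icosahedral group, and $m=5$. The roots of $\Hn_3$ not orthogonal to a fivefold axis have squared components $(5\pm\sqrt5)/10$ along it. So the ten oblique planes of this subgroup have $y=1$, and its $15$ planes have mean $\frac23$.

By Step 3 every further plane of $H$ has $y\leq\frac23$. It therefore has $y=\frac23$, and so $x=\frac23$. But $10x=\tr\bigl((1-r_R)\sum_kg^k\bigr)$ is an algebraic integer. So there is no further plane, and $H$ is reducible after all.

\step{Step 5.}
Oblique planes exist, since $U$ is not invariant. By Step 4, a skew pencil and any plane not orthogonal to it lie in a common icosahedral group. Hence the axes of a plane do not depend on the skew pencil containing it.

Let $\Psi$ be the set of all axes of skew pencils, and let $a\in Q$ and $c\in R$ be two of them. Then $Q\perp R$, or both planes lie in an icosahedral group. In either case $s_ac$ is $c$ or $r_Qc$. So $\Psi$ is a $G$-invariant root system containing $\Hn_3$. It has a component of type $\Hn_3$ or $\Hn_4$, contrary to (B).
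\end{proof}

\subsection{Groups with frames}\label{frames}
\emph{It remains to treat a primitive group $G$ with $n\geq6$ that has a frame.} No frame is invariant, since $G$ is not monomial.

Three lines $e_1,e_2,e_3$ of a frame $\Phi$ form a \emph{triple}. It spans a space $E$, and its three half-turns generate a four-group $K$. For a half-turn $t=r_R$ in $G$ put $w(x)=2\pi_Rx$, $w_i=w(e_i)$ and $\gamma_i=|w_i|^2$. Then
\[
F(\langle e_i,e_j\rangle,R)=w_iw_i^T+w_jw_j^T,\qquad (w_i,w_j)=2(e_i,e_j)-2(te_i,e_j).
\]
If some $w_i$ vanishes, then $t$ preserves $\Phi$ by Lemma \ref{classes}. If $t$ preserves $\Phi$, then all $(w_i,w_j)$ are even integers. Our aim is to show that otherwise the $w_i$ are unit vectors, pairwise parallel or orthogonal. We give the $w_i$ up to order and sign, and $u_1,u_2$ denotes an orthonormal basis of $R$.

\begin{lemma}\label{triple}
Suppose that $t$ does not preserve $\Phi$ and $\dim(E+R)=5$. Then one of the following holds.
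\begin{itemize}
\item[(a)] All $w_i$ lie in $\{u_1,u_2\}$.
\item[(b)] The $w_i$ are $u_1,u_1,\sqrt3u_2$, and the type $(3,6)$ occurs.
\item[(c)] $\langle K,t\rangle=R_5(\alt_5)$, and the $w_i$ are $u_1,u_2,u_1+u_2$.
\item[(d)] $\langle K,t\rangle=M_5$, and all $w_i$ lie in $\{u_1,u_2,u_1\pm u_2\}$.
\item[(e)] $\langle K,t\rangle=R_5(\sym_5)$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $\langle K,t\rangle$ decomposes $E+R$ into two summands. Each $e_i$ lies in one of them. Since no $w_i$ vanishes, each summand contains a line of $R$. So the $w_i$ are multiples of $u_1$ or $u_2$. If $w_i$ and $w_j$ are parallel, then $\gamma_i+\gamma_j=2$ by \eqref{types}, because $R\cap E=0$. If all three are parallel, we get (a). Otherwise let $w_1\parallel w_2\perp w_3$. Then $\gamma_1$ and $\gamma_2$ are totally positive algebraic integers with sum $2$. So both are $1$, and $\gamma_3\in\{1,3\}$.

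In the irreducible case apply Proposition \ref{five}. In $\alt_5$ the products of $t$ with the involutions of $K$ have orders $3,5,5$. The operators $F$ then have traces $2,3,3$ and determinant $1$, which gives (c). In $M_5$ every plane is spanned by two orthogonal roots of $\D_5$. Two planes meet in a root or in a coordinate axis, and the axes form an invariant frame. So the $e_i$ are roots, which gives (d).
\end{proof}

\begin{lemma}\label{three}
Let $U$ be a four-dimensional space that is spanned by planes of $G$ and contains a triple. If $F(U,R)=2$, then $h^4$ fixes $X=\pi_UR$ pointwise for every $h\in G_U$.
\end{lemma}
\begin{proof}
The half-turn $t=r_R$ exchanges $X$ with a plane $C\perp U$, and it fixes $Y=U\cap X^\perp$ pointwise. For a plane $Q\subset U$ of $G$, the eigenvalues of $F(Q,R)$ have all conjugates in $[0,2]$. By \eqref{types} they are $(0,0)$, $(2,2)$, $(1,1)$ or $(0,2)$. Those of $F(Q,X)$ are twice as large. Accordingly $Q=Y$, or $Q=X$, or $r_Q$ exchanges $X$ and $Y$, or $r_Q$ is a reflection on both. Some half-turn $r$ of the triple preserves $X$, and since the three planes meet, we can choose $r$ of the last kind.

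If $h$ induces a rotation $\rho$ of $X$, then $[r,[h,t]]$ is $\rho^{\pm2}$ on $X$ and trivial on $X^\perp$. So $\rho^4=1$. If $h$ exchanges $X$ and $Y$, then $(ht)^3h^{-2}$ is trivial on $C^\perp$, and on $C$ it is conjugate to $h^2|_X$. So again $h^4|_X=1$.
\end{proof}

\begin{lemma}\label{special}
No pair of planes has type $(m,2m)$ with $m\geq3$. In particular $G$ does not contain $R_5(\sym_5)$.
\end{lemma}
\begin{proof}
Take such a pencil $D$ with $m$ minimal. Passing to powers of $g$ shows that $m$ is an odd prime or $4$. If $G$ contains $R_5(\sym_5)$, then $m=3$, because $(12)\cdot(23)(45)$ has type $(3,6)$. The lines $a_k,b_k,b_{k+m}$ form a triple with four-group $K_k=\langle r_k,r_B\rangle$. We have $r_U\notin G$, since $r_Ug^2$ violates Lemma \ref{pp} for odd $m$ and is a rotation of order four for $m=4$.

\step{Step 1. If a subgroup $H=R_5(\sym_5)$ contains some $K_k$, then it contains $D$, with $r_B$ as a transposition. There is at most one such $H$.}

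In $H$ the plane of a transposition lies in three triples, whose lines in it are spaced by $30^\circ$. The plane of a double transposition lies in two triples, spaced by $45^\circ$. We need two facts.

First, no plane of $G$ contains two frame lines $b,b'$ at $15^\circ$. Otherwise take lines $a,a'$ of their frames orthogonal to this plane. Then $s_as_b\cdot s_{a'}s_{b'}$ has an angle of order $12$, which no type allows.

Second, the triple of $\langle(12),(34)\rangle<H$ is a whole frame of $G$. For $t=(15)(23)$ the three products have orders $4,5,6$. So the operators $F$ have traces $2,3,4$ and determinants $0,1,3$. In suitable coordinates on $R$,
\[
w_1=(\sqrt{1/2},0),\qquad w_2=(\sqrt{3/2},0),\qquad w_3=(\sqrt{1/2},\sqrt2).
\]
A fourth line with $w_4=(x,y)$ would give
\[
0\leq4-\sum_iw_iw_i^T=\begin{pmatrix}\frac32-x^2&-1-xy\\-1-xy&2-y^2\end{pmatrix}.
\]
So the algebraic integer $y^2/2=\det F(\langle e_1,e_4\rangle,R)$ has all conjugates in $[0,1]$. If $y=0$, then $x^2\leq1$, and $F(\langle e_1,e_4\rangle,R)$ has the eigenvalues $0$ and $x^2+\frac12$. If $y^2=2$, then $xy=-1$, and $F(\langle e_3,e_4\rangle,R)$ has the eigenvalues $1$ and $4$. Both contradict \eqref{types}.

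By the first fact, $r_B$ is a transposition in $H$. By the second, the three triples of $H$ on $B$ are those of $D$. So $D<H$. Exactly one of $r_0,r_3$ is a transposition in $H$, and by the first fact it is the same one for all $H$. By the second fact the triples of $H$ on its plane do not depend on $H$. Together with $D$ they generate $H$.

\step{Step 2. If $t=r_R$ does not commute with $r_B$, then $\langle D,t\rangle=R_5(\sym_5)$.}

The half-turn $t$ does not preserve $U$. Otherwise $\langle D,tDt\rangle$ would be dihedral by Lemma \ref{dihedral}, and $g^m=tg^mt$.

Let $\dim(U+R)=5$. If $\langle D,t\rangle$ were reducible, then, as neither $U$ nor $B$ is invariant, it would have a three-dimensional component containing $B$. This is impossible, since $g$ has order $2m\geq6$ on $B$. So the claim follows from Proposition \ref{five}, as the other two groups have no element of order greater than five.

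It remains to exclude $R\cap U=0$. In this case (e) of Lemma \ref{triple} cannot occur for $K_k$, by Step 1. So the form $\Gamma(x,y)=(w(x),w(y))$ has an integral matrix on each triple $a_k,b_k,b_{k+m}$.

Identify $B$ with $\C$ so that $b_k=\eta^k$, where $\eta$ has order $4m$. On $B$ write $\Gamma(x,y)=\operatorname{Re}(\gamma x\bar y+\nu xy)$. Integrality gives $\nu\eta^{2k}\in\Q(i)$ for all $k$, so $\nu=0$. Thus $\gamma$ is an integer, and it is positive because $t$ does not commute with $r_B$.

The linear form $\Gamma(a_k,\cdot)$ on $B$ is the inner product with $c_k\eta^k$ for some $c_k\in\Z[i]$. We have $a_{k-1}+a_{k+1}=(\xi+\bar\xi)a_k$, where $\xi^2$ has order $m$. Hence
\[
c_{k-1}\bar\eta+c_{k+1}\eta=(\xi+\bar\xi)c_k .
\]
For $m=4$ the automorphism $\eta\mapsto-\eta$ fixes $i$ and $\xi$, so all $c_k$ vanish. For odd $m$ write $\eta=\pm i\zeta$ and $\xi=\pm\zeta'$ with $\zeta,\zeta'$ of order $m$. The primitive $m$-th roots of unity are linearly independent over $\Q(i)$. So all $c_k$ vanish, or $\zeta'=\zeta^{\pm1}$ and $|c_k|$ is constant.

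In all cases $\Gamma(a_k,a_k)=|c_k|^2/\gamma$ is a constant integer. So $F(U,R)$ is a scalar $f=\gamma+|c_k|^2/\gamma\in\{1,2,3\}$. We show that $f=2$. If $c_k=0$, then $t$ fixes $a_k$, so $f=\gamma$ is even. If $c_k\neq0$, then $f\geq2$, and $g^2$ turns $A$ and $B$ through the same angle $\theta$ of odd prime order. Then
\[
\tr\bigl((1-t)g^2\bigr)=4-(2-2\cos\theta)f/2
\]
is an algebraic integer and $2-2\cos\theta$ divides $m$, so $f\neq3$.

By Lemma \ref{three}, $g^4$ fixes $\pi_UR$ pointwise. But for odd $m$ it fixes no nonzero vector of $U$, and for $m=4$ it is $-1$ on $\pi_UR=B$.

\step{Step 3.}
Since $B$ is not invariant, the subgroup $H$ of Step 1 exists. It contains every half-turn that does not commute with $r_B$. By conjugation the same holds for each transposition of $H$. So all half-turns outside $H$ centralize $H$, and $G$ preserves a five-dimensional space. This is a contradiction.
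\end{proof}

\begin{lemma}\label{generic}
If $t$ does not preserve $\Phi$, then every triple of $\Phi$ satisfies (a) or (c) of Lemma \ref{triple}. Case (c) occurs only if $\Phi$ has exactly three lines.
\end{lemma}
\begin{proof}
\emph{Step 1. If $\dim(E+R)\leq4$, then $\Phi$ consists of four lines spanning $E+R$.}

Let $U\supset E+R$ have dimension four. Suppose that $r_U\notin\langle K,t\rangle$. Then this group is dihedral of some order $4m$, and it is generated by a pair of type $(m,2m)$. By Lemma \ref{special} we have $m\leq2$. So $K$ is normal in it, and $t$ preserves $\Phi$. Hence $r_U\in\langle K,t\rangle$, so $U=E+R$, and the line $U\cap E^\perp$ belongs to $\Phi$. A fifth line of $\Phi$ would be fixed by $t$.

\step{Step 2. The group $G$ does not contain $M_5$.}

Otherwise let $\Phi$ be the frame containing its axes $e_1,\dots,e_5$, and choose $t$ not preserving $\Phi$. By Step 1 and Lemmas \ref{triple} and \ref{special}, all $w_i$ lie in $\{u_1,u_2,u_1\pm u_2\}$. The basis is the same for all triples, since any $w_i$ determines it up to order and sign.

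Any four indices support a double transposition $(ij)(kl)\in H_5$. For all choices of signs the plane $P=\langle e_i\pm e_j,e_k\pm e_l\rangle$ belongs to $M_5$, and
\[
F(P,R)=\tfrac12(w_i\pm w_j)(w_i\pm w_j)^T+\tfrac12(w_k\pm w_l)(w_k\pm w_l)^T .
\]
Its trace is integral, so any four $\gamma_i$ have an even sum. As $\sum\gamma_i\leq8$, all five are $1$. Both $u_1$ and $u_2$ occur, since $\sum w_iw_i^T\leq4$. So some four of the $w_i$ contain $u_1$ an odd number of times. For suitable signs $F(P,R)$ then has the eigenvalues $0$ and $1$, contrary to \eqref{types}.

Thus only (a) and (c) remain for triples with $\dim(E+R)=5$. If all triples of a frame are of this kind and $\gamma_1=2$, then the other $w_i$ are pairwise orthogonal. So there are only two of them.

\step{Step 3. The case of Step 1 does not occur.}

Suppose that it occurs for a half-turn $t_0$, with $U$ the span of $\Phi$. Choose $t=r_R$ not preserving $U$. It preserves neither $\Phi$ nor $t_0\Phi$. By Steps 1 and 2, all triples of both frames satisfy (a). So $F(U,R)$ has the eigenvalues $(4,0)$, $(3,1)$ or $(2,2)$.

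In the first case $t$ preserves $U$. In the second case the eigenvector for $1$ projects onto a line of both $\Phi$ and $t_0\Phi$, so these frames are equal. Hence $F(U,R)=2$.

Let $P$ be one of the six coordinate planes of $\Phi$, and let $R_0$ be the plane of $t_0$. By Lemma \ref{three} one entry of the type of $(P,R_0)$ divides four. The type $(4,8)$ is excluded by Lemma \ref{special}. The type $(2,4)$ is excluded as well, since $F(U\cap P^\perp,R_0)$ would have the eigenvalues $4$ and $2$. For the remaining types, $t_0$ maps $P$ to $P$ or to $U\cap P^\perp$. So $t_0$ preserves $\Phi$, a contradiction.
\end{proof}

\begin{lemma}\label{pattern}
If $t$ does not preserve $\Phi$, then all $w_i$ lie in $\{u_1,u_2\}$.
\end{lemma}
\begin{proof}
We have to show that $G$ does not contain $R_5(\alt_5)$. Suppose it does, as $H_6$ acting on the hyperplane $U\subset\R^6$ of vectors with coordinate sum zero. The $15$ lines $\varepsilon_i-\varepsilon_j$ fall into five triples. These correspond to five perfect matchings that partition the edges on six points. By Lemma \ref{generic} the triples are frames of $G$.

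Let $t=r_R$ be any half-turn with $R\not\subset U$. We show that $R\perp U$, which contradicts irreducibility. Choose $y_i\in R$ with $w\bigl((\varepsilon_i-\varepsilon_j)/\sqrt2\bigr)=y_i-y_j$. If $t$ preserves one of the five frames, then it fixes its span or exchanges two of its lines. Indeed, reversing a single line would enlarge the frame. So along each matching the differences $y_i-y_j$ are, up to sign,
\[
(0,0,0),\qquad(0,v,v)\text{ with }|v|^2=2,\qquad\text{as in (a)},\qquad\text{or as in (c)}.
\]
We also have $F(U,R)=2\sum(y_i-\bar y)(y_i-\bar y)^T\leq4$, where $\bar y$ is the centroid. This excludes
\begin{itemize}
\item[($*$)] four points at one place and two at another place at distance $\sqrt2$,
\end{itemize}
which would give the eigenvalue $\frac{16}3$.

Six distinct points in a plane determine an angle of at least $120^\circ$, and hence two distances in a ratio of at least $\sqrt3$. So two of the $y_i$ coincide. Say $y_1=y_2$, and let $12|34|56$ be the matching containing this edge.

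Suppose that $y_4-y_3=y_6-y_5=v$ with $|v|^2=2$. The diagonals of this parallelogram have squared length at most $2$, so $y_3=y_5$ and $y_4=y_6$. The matchings containing $35$ and $46$ show that $|y_4-y_1|^2$ and $|y_3-y_1|^2$ lie in $\{0,2\}$. The matching containing $36$ shows that they are not both $2$. This is ($*$).

So $y_3=y_4$ and $y_5=y_6$. The differences along any other matching are then the sides of the triangle $y_1y_3y_5$. This rules out (a), and $(0,v,v)$ is ($*$). In case (c) we may assume $(y_i)=(u_1,u_1,u_2,u_2,0,0)$. These data determine $R$ up to an isometry fixing $U$, and they are realized by $R=\langle\varepsilon_1+\varepsilon_2,\varepsilon_3+\varepsilon_4\rangle$. But then $t\cdot(12)(34)$ changes four signs, so $G\supset M_6\supset M_5$, which we have excluded. Hence all $y_i$ coincide, and $R\perp U$.
\end{proof}

\begin{proposition}\label{last}
The group $G$ is $R_6(\PSL_2(7))$ or $L$.
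\end{proposition}
\begin{proof}
\emph{Step 1. Types.}
Every plane $R$ of $G$ lies in a frame. To see this, take a frame $\Phi$ not orthogonal to $R$. If $r_R$ preserves $\Phi$, then $R$ equals or meets one of its planes. If not, then two of the $w_i$ are parallel. So $R$ belongs to a pair of type $(2,4)$, and again it meets a plane.

Now let $P$ be a plane of a frame $\Phi$. If $r_R$ preserves $\Phi$, then $(r_Pr_R)^4=1$. Otherwise Lemma \ref{pattern} applies. So all pairs have types in \eqref{types} other than $(3,6)$. In particular $\tr F(P,R)$ is always even. Moreover $|2\pi_Re|^2\in\Z$ for every frame line $e$.

\step{Step 2. Rationality.}
Let $\mathcal J$ be the $\Q$-span of the projections to the planes of $G$. It contains $\pi_e$ for every frame line $e$, since
\begin{equation}\label{line}
2\pi_{e_1}=\pi_{\langle e_1,e_2\rangle}+\pi_{\langle e_1,e_3\rangle}-\pi_{\langle e_2,e_3\rangle}.
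\end{equation}
By Step 1, $\pi_P\pi_R\pi_P$ is a rational multiple of $\pi_P$, or of $\pi_e$ for a line $e$ in which $P$ meets another plane. Expanding $r_P\pi_Rr_P\in\mathcal J$ now shows that $\mathcal J$ is closed under $a\circ b=ab+ba$.

Choose a frame and a half-turn $t$ not preserving it, with $w_1=w_2$. Put $e=e_1$ and $V_\Q=\mathcal Je$. Traces are rational on $\mathcal J$. Hence so are $(ae,e)=\frac12\tr(a\circ\pi_e)$ and $(ae,be)=\frac12((a\circ b)e,e)$. For $a,b\in\mathcal J$ and $x=be$ we have
\[
(a\circ(b\circ\pi_e))e=ax+(x,e)ae+(ae,e)x+(ae,x)e .
\]
So $ax\in V_\Q$. Thus $V_\Q$ is $G$-invariant, and inner products on it are rational. It contains $e_2=-2\pi_{e_2}te_1$.

\step{Step 3. A root lattice.}
For frame lines $e,f$, Step 1 and \eqref{line} give $8(e,f)^2\in\Z$. If $(e,f)$ is rational, then $2(e,f)\in\Z$. So the orbits of $\alpha=\sqrt2e_1$ and $\beta=\sqrt2e_2$ generate a $G$-invariant root lattice $\Lambda$. Since $G$ is primitive, every nonempty invariant root subsystem is irreducible of rank $n$ and not of type $\D_n$. In particular $\Lambda$ has type $\A_n$ or $\E_n$.

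Suppose that it has type $\A_n$. As in Lemma \ref{normalizer}, $G<\sym_{n+1}$. This permutation group is primitive, since $V$ is irreducible. By Theorem \ref{jordan} it is $H_7$ or $H_8$. The latter has a nonscalar elementary abelian normal $2$-subgroup, whose weight spaces are blocks. So $G=R_6(\PSL_2(7))$.

\step{Step 4. Type $\E_n$.}
Put $\sigma=\alpha+\beta$ and $P=\langle e_1,e_2\rangle$. For $h\in G$ the product $(\sigma,h\sigma)$ is a sum of four integers whose squares add up to $\tr F(P,hP)$. So it is even. The orbit of $\sigma$ therefore spans a nonzero invariant totally singular subspace $S$ of $\Lambda/2\Lambda$.

The roots having even product with $\sigma$ form a system of type $\D_5$, $\D_6+\A_1$ or $\D_8$ for $n=6,7,8$. The roots in $S^\perp$ form an invariant subsystem of it. By Step 3 this subsystem is empty.

Every nonsingular vector of $\Lambda/2\Lambda$ outside the radical is the class of a root. For $\E_7$ the radical is spanned by a nonsingular vector $\rho$, and $\sigma+\rho$ would be a root in $S^\perp$. For $\E_6$ and $\E_8$ it follows that $S^\perp=S$. This is impossible for $\E_6$, whose form has Witt index two. So $\Lambda$ has type $\E_8$, and $G<L$.

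Every nonzero singular vector of $\Lambda/2\Lambda$ is a sum of two orthogonal roots. So the same argument applies to any nonzero invariant subspace of $S$, and $G$ is irreducible on $S$. A third line $e_3$ of our frame is a root as well, since $s_{e_1}s_{e_3}\in W(\E_8)$. Now Lemma \ref{L} gives $G=L$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{four}, \ref{blocks}, \ref{order3}, \ref{monomial}, \ref{five}, \ref{unitary} and \ref{last} show that the list is complete.

Class (vi) is disjoint from the others by definition. For $n\geq3$ the groups in (i), (iii), (iv) and (v) have planes that meet, so they are not in (ii). The only possible nonabelian composition factor of a group in (iii) is $\alt_{n/2}$, while each group of the same dimension in (i), (iv) or (v) has a different one. For $n\geq4$ the groups in (i) and (iv) contain rotations of order three, unlike those in (v). Classes (i) and (iv) are distinguished by their orders.

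The groups in (v)(b) and (v)(c) are primitive, since they do not occur in Propositions \ref{blocks} and \ref{monomial}. The groups $W^*(\A_5)$ and $W^*(\E_6)$ are primitive, since their irreducible simple subgroups $W^+$ cannot permute $n$ or fewer blocks nontrivially.
\end{proof}

\begin{remark}
The normalizer of $R_5(\sym_5)$ in $\Or_5$ is $\pm R_5(\sym_5)$, which contains no reflection. In the description of reducible groups and of groups with reflections in \cite[Thms.~2--4]{LM}, which we have not reproved, the additional group can therefore only enter as a direct factor.
\end{remark}

\begin{thebibliography}{HW2}
\bibitem[Bl]{Bl} H. F. Blichfeldt, \emph{Finite collineation groups}, University of Chicago Press, 1917.
\bibitem[Br]{Br} R. Brauer, \emph{\"Uber endliche lineare Gruppen von Primzahlgrad}, Math. Ann. 169 (1967), 73--96.
\bibitem[Co]{Co} A. M. Cohen, \emph{Finite quaternionic reflection groups}, J. Algebra 64 (1980), 293--324.
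\bibitem[DM]{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Springer, 1996.
\bibitem[DV]{DV} P. Du Val, \emph{Homographies, quaternions and rotations}, Clarendon Press, 1964.
\bibitem[Hu1]{Hu1} W. C. Huffman, \emph{Linear groups containing an element with an eigenspace of codimension two}, J. Algebra 34 (1975), 260--287.
\bibitem[Hu2]{Hu2} W. C. Huffman, \emph{Imprimitive linear groups generated by elements containing an eigenspace of codimension two}, J. Algebra 63 (1980), 499--513.
\bibitem[HW1]{HW1} W. C. Huffman and D. B. Wales, \emph{Linear groups of degree $n$ containing an element with exactly $n-2$ equal eigenvalues}, Linear and Multilinear Algebra 3 (1975), 53--59.
\bibitem[HW2]{HW2} W. C. Huffman and D. B. Wales, \emph{Linear groups containing an involution with two eigenvalues $-1$}, J. Algebra 45 (1977), 465--515; Part II by D. B. Wales, J. Algebra 53 (1978), 58--67.
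\bibitem[La]{La} C. Lange, \emph{Characterization of finite groups generated by reflections and rotations}, arXiv:1509.06771.
\bibitem[LM]{LM} C. Lange and M. A. Mikha\^ilova, \emph{Classification of finite groups generated by reflections and rotations}, Transform. Groups 21 (2016), 1155--1201. All statements about this paper refer to the version arXiv:1509.06922.
\bibitem[LT]{LT} G. I. Lehrer and D. E. Taylor, \emph{Unitary reflection groups}, Cambridge University Press, 2009.
\bibitem[Mc]{Mc} J. McLaughlin, \emph{Some subgroups of $\SL_n(\mathbf F_2)$}, Illinois J. Math. 13 (1969), 108--115.
\bibitem[Th]{Th} U. Thiel, \emph{A Lean formalization of the classification of symplectic reflection groups}, arXiv:2612.24549.
\end{thebibliography}

\end{document}
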